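# A sharp, distribution-free independence theorem for quadratic and maximum statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a normalized degenerate U-statistic of order two is asymptotically independent of every maximum of $m$ sums of functions of the same observations, provided $\kappa\log^2m\to0$. Here $\kappa$ is the fourth-moment quantity in the classical central limit theorem for the U-statistic. Nothing is assumed about the sums: no moments, no weak dependence and no limit law. For sum-of-squares statistics we deduce a necessary and sufficient spectral condition. For two-sample covariance testing we solve the problem of Yu, Li and Xue of removing the Gaussian assumption. We also remove their weak-correlation assumption and show that the scale in their spectral assumption is sharp.

## 1. Introduction and results

Quadratic statistics detect dense signals and maximum statistics detect sparse ones. Many high-dimensional tests combine the two p-values, and their calibration rests on asymptotic independence.

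### Previous results

- Yu, Li and Xue [1] prove independence of the two-sample covariance statistics of Li–Chen [2] and Cai–Liu–Xia [3]. They assume Gaussian data, $\log p=o(n^{1/5})$, a spectral condition and a weak-correlation condition. They pose the non-Gaussian case as an open problem.
- Feng, Jiang, Li and Liu [4] treat $|Z|^2$ and $\max_i Z_i^2$ for $Z\sim N(0,\Sigma)$ with unit variances. They assume $\lambda_{\max}=o(\sqrt p/\log p)$, together with bounds on the correlations, the row norms, the smallest eigenvalue and the condition number.
- Non-Gaussian results assume mixing or independent components [5, 6, 7].

Shi [8] isolates the method these proofs share, which is inclusion–exclusion over finitely many exceedances. It needs control of the binomial moments of the number of exceedances, and so restricts the dependence inside the maximum. We use a different method.

### The general theorem

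Let $\xi_1,\dots,\xi_n$ be independent random elements of arbitrary measurable spaces. Let $\mathcal K_m$ be the class of events

$$K=\Big\{\sum_{i=1}^n g_{ki}(\xi_i)\le t_k\ \text{ for all }k\le m\Big\},$$

where the $g_{ki}$ are **arbitrary** real measurable functions and $t_k\in\mathbb R$. Put $L=\log(em)$ and

$$\delta_m(W)=\sup_{K\in\mathcal K_m,\ t\in\mathbb R}\big|P(K\cap\{W\le t\})-P(K)\Phi(t)\big|.$$

The sure event is in $\mathcal K_m$. So $\delta_m(W)\to0$ says that $W$ is asymptotically standard normal and asymptotically independent of every maximum of $m$ sums.

Let $Q=\sum_{i<j}h_{ij}(\xi_i,\xi_j)$ with $EQ^2=1$, where each kernel has mean zero in either argument when the other is fixed. Set $h_{ji}(y,x)=h_{ij}(x,y)$ and $h_{ii}=0$. With $\|\cdot\|$ the operator norm, define

$$H=\big(h_{ij}(\xi_i,\xi_j)\big)_{i,j\le n},\qquad \kappa=E\operatorname{tr}H^4,\qquad \Lambda^2=E\|H\|^2 .$$

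**Theorem 1.** There is an absolute constant $C$ such that

$$\text{(a)}\quad \delta_m(Q)\le C\big((\Lambda L)^{1/2}+\kappa^{1/4}\big),\qquad\qquad \text{(b)}\quad \delta_m(Q)\le C(\kappa L^2)^{1/13}.$$

For i.i.d. data and a single symmetric kernel $h$, expanding the trace gives

$$\kappa\le 8\,\frac{EG(\xi_1,\xi_2)^2+n^{-1}Eh^4}{(Eh^2)^2},\qquad G(x,y)=E\,h(x,\xi_1)h(y,\xi_1).$$

Hall's central limit theorem [9] assumes that this ratio is $o(1)$. If it is $o(L^{-2})$, independence from every maximum of $m$ sums follows. This covers maxima with heavy tails, discrete values or strong correlations, and maxima over change points. It also covers the sum of the $j$ largest of $m$ sums, with $L$ replaced by $jL$.

### The exact threshold

For a nonzero positive semidefinite matrix $A$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, let

$$\eta_q(A)=\sum_{a\le\lceil q\rceil}\lambda_a^2\Big/\operatorname{tr}A^2 .$$

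**Theorem 2.** For each $n$, let $X_1,\dots,X_n$ be i.i.d. centered vectors of any dimension, with covariance $\Omega\ne0$. Assume $E\langle X_1,u\rangle^4\le C_0\langle u,\Omega u\rangle^2$ for all $u$. Let $\ell\to\infty$ with $\ell^2=o(n)$, and let $Q$ be $\sum_{i<j}\langle X_i,X_j\rangle$ normalized to variance one. The following are equivalent.

1. $\eta_{\ell^2}(\Omega)\to0$.
2. $\delta_m(Q)\to0$ whenever $\log m=O(\ell)$.
3. Whenever $\log m=O(\ell)$, for all deterministic $u_1,\dots,u_m$, the statistics $Q$ and $\max_k|\langle u_k,\sum_iX_i\rangle|$ are asymptotically independent.

Asymptotic independence means that the joint distribution function minus the product of the marginal ones tends to zero uniformly. A flat spectrum of rank $\lceil\ell^2\rceil$ shows that the condition $\kappa L^2\to0$ cannot be weakened to $\kappa L^2=O(1)$.

Take Gaussian $X_i$ and $n$ sufficiently large. Theorem 2 then shows that, of the hypotheses of [4] listed above, $\lambda_{\max}=o(\sqrt p/\log p)$ alone suffices for independence.

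### Covariance testing

For $s=1,2$, observe $n_s$ independent copies $X_{s,a}$ of a vector $X_s\in\mathbb R^p$ with covariance $\Sigma_s$. The samples are independent, $n_1\asymp n_2$, $n=n_1+n_2$ and $p\to\infty$. The statistics below are location invariant, so we take $EX_s=0$.

Let $U_{s,ab}=\frac12(X_{s,a}-X_{s,b})(X_{s,a}-X_{s,b})^\top$. The Li–Chen statistic is

$$T=\operatorname{avg}\langle U_{1,ab},U_{1,cd}\rangle+\operatorname{avg}\langle U_{2,ab},U_{2,cd}\rangle-2\operatorname{avg}\langle U_{1,ab},U_{2,cd}\rangle .$$

The inner product is the Frobenius one, and each average is over four distinct observations. The Cai–Liu–Xia statistic is

$$M=\max_{i\le j}\frac{(\hat\sigma_{1,ij}-\hat\sigma_{2,ij})^2}{\hat\theta_{1,ij}/n_1+\hat\theta_{2,ij}/n_2}.$$

Here $\hat\sigma_{s,ij}$ and $\hat\theta_{s,ij}$ are the empirical mean and variance, in sample $s$, of the product of the empirically centered coordinates $i$ and $j$. Their population versions are $\sigma_{s,ij}$ and $\theta_{s,ij}$. We assume the following for $s=1,2$.

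- **(A1)** $\eta_{\log p}(\Sigma_s)\to0$.
- **(A2)** $E(X_s^\top BX_s-\operatorname{tr}B\Sigma_s)^4\le C_0\{\operatorname{tr}(B\Sigma_sB\Sigma_s)\}^2$ for all symmetric $B$.
- **(A3)** $\theta_{s,ij}\ge c_0\sigma_{s,ii}\sigma_{s,jj}>0$. Moreover, either the standardized coordinates are uniformly sub-Gaussian and $\log p=o(n^{1/3})$, or $p=O(n^\gamma)$ and they have bounded moments of some order $r>4\gamma+4$.

Condition (A1) is Assumption 1(ii) of [1]. Condition (A2) holds in the factor model of [2], by the moment bound for quadratic forms [10, Lemma B.26]. Condition (A3) is the tail condition of [3], with $n^{1/3}$ in place of $n^{1/5}$.

**Theorem 3.** Assume (A1)–(A3). Let $\Gamma=\Sigma_1-\Sigma_2$ and $\tau=\operatorname{tr}\Sigma_1^2+\operatorname{tr}\Sigma_2^2$. Suppose that $\Gamma=0$, or more generally that

$$n\|\Gamma\|_F^2=O(\tau),\qquad \max_{i,j}\frac{\Gamma_{ij}^2}{\theta_{1,ij}/n_1+\theta_{2,ij}/n_2}=O(\log p).$$

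Then, with $s_n^2=\operatorname{Var}T$,

$$\sup_{t,x}\Big|P\Big(\frac{T-\|\Gamma\|_F^2}{s_n}\le t,\ M\le x\Big)-\Phi(t)P(M\le x)\Big|\to0 .$$

Now let $\Gamma=0$. Suppose that $\hat s/s_n\to1$ and $\sup_x|\hat G(x)-P(M\le x)|\to0$ in probability. Then Fisher's statistic satisfies

$$-2\log\{1-\Phi(T/\hat s)\}-2\log\{1-\hat G(M)\}\Rightarrow\chi_4^2 .$$

In particular, the test of [1] has the correct asymptotic size for non-Gaussian data under (A1) and the hypotheses of the marginal limit theorems in [2, 3]. Weak correlations are needed only to choose $\hat G$ to be the Gumbel law.

The scale $\log p$ in (A1) is sharp for these particular statistics.

**Proposition 4.** For every fixed $A\ge1000$ there are Gaussian null models satisfying (A2) and (A3) in which $T$ and $M$ are not asymptotically independent. Their covariance has $\lceil A\log p\rceil$ nonzero eigenvalues, all asymptotically equal. Thus $\eta_{\log p}\to1/A$, and $\eta_q\to0$ for every $q=o(\log p)$.

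### Method and conventions

The main step is Lemma 5. It approximates $1_K$ by a function whose discrete gradient is zero or one of $m$ vectors, up to a remainder controlled in $\ell^1$. The positivity behind it is inspired by Kane's sensitivity bound for intersections of halfspaces [11].

We combine this with Stein's method, which was applied to degenerate U-statistics in [12] and to independence in [13]. The converse in Theorem 2 uses random polytopes, as in [14, 15]. We do not claim that the exponent $1/13$ is optimal.

Constants are absolute in Sections 2–4. Afterwards they may depend on the constants in the hypotheses. For a vector $\varepsilon$ of independent random signs we use the standard bounds

$$E\max_{k\le m}|\langle v_k,\varepsilon\rangle|\le C\sqrt L\max_k|v_k|,\qquad E\max_{k\le m}|A_k\varepsilon|\le C\max_k\|A_k\|_F+C\sqrt L\max_k\|A_k\|. \tag{1}$$

Both follow from comparison with a Gaussian vector and Gaussian concentration. *Symmetrization* means $E\|\sum Y_j\|\le2E\|\sum\varepsilon_jY_j\|$, valid for independent centered vectors and any seminorm. Finally, for $e>0$,

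$$\delta_m(W')\le\delta_m(W)+e+P(|W-W'|>e). \tag{2}$$

## 2. The discrete gradient of a maximum

Let $\xi'$ be an independent copy of $\xi$. Let $\xi^{(i)}$ be $\xi$ with $\xi_i$ replaced by $\xi_i'$, and write $\Delta_iF=F(\xi)-F(\xi^{(i)})$. *Swap $i$* exchanges $\xi_i$ and $\xi_i'$. It preserves the law and changes the sign of $\Delta_iF$.

Let $S_k=\sum_ig_{ki}(\xi_i)-t_k$ and $S=\max_kS_k$. Let $k^*$ and $k_i^*$ be the least maximizing indices at $\xi$ and at $\xi^{(i)}$. Put

$$\chi(x)=\max(-2,\min(x,2)),\qquad c_{ki}=\chi(\Delta_iS_k),\qquad c_k=(c_{ki})_{i\le n},\qquad b_k=E|c_k|^2 .$$

The variable $c_{ki}$ is symmetric and depends only on $(\xi_i,\xi_i')$.

Assume that $B\ge L$ and $b_k\le B$ for all $k$. Since $c_{ki}^2/4\in[0,1]$, independence gives $E\exp(|c_k|^2/4)\le \exp(B/2)$. By Jensen's inequality,

$$E\max_k|c_k|^2\le 6B. \tag{3}$$

For $\alpha\in\mathbb R$ define

$$F_\alpha=(S-\alpha)_+,\qquad a_i^\alpha=1\{S(\xi)>\alpha\}\,c_{k^*i},\qquad \tilde a_i^\alpha=1\{S(\xi^{(i)})>\alpha\}\,c_{k_i^*i},\qquad \rho_i^\alpha=a_i^\alpha-\tilde a_i^\alpha .$$

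The function $F_\alpha$ is the maximum of $0,S_1-\alpha,\dots,S_m-\alpha$. Its increment is at most that of the function active at $\xi$, and at least that of the function active at $\xi^{(i)}$. Since $\chi$ is nondecreasing,

$$\tilde a_i^\alpha\le\chi(\Delta_iF_\alpha)\le a_i^\alpha,\qquad\text{and so}\qquad\rho_i^\alpha\ge0. \tag{4}$$

Let $f=1-F_0+F_1$. It takes values in $[0,1]$, equals $1$ when $S\le0$, and equals $0$ when $S\ge1$.

**Lemma 5.**

(a) Let $I\subset\{1,\dots,n\}$. Let $w_i\ge0$, $i\in I$, be integrable and invariant under every swap in $I$. Then

$$\sum_{i\in I}E\rho_i^\alpha w_i\le C\sqrt L\;E\max_k\Big(\sum_{i\in I}c_{ki}^2w_i^2\Big)^{1/2}.$$

(b) Pointwise, $\big|\Delta_if+1\{0<S\le1\}\,c_{k^*i}\big|\le3(\rho_i^0+\rho_i^1)$.

(c) $P(0\le S\le1,\ b_{k^*}=B)\le C\sqrt{L/B}$.

*Proof.* (a) Swap $i$ sends $a_i^\alpha$ to $-\tilde a_i^\alpha$. Hence the left side equals $2E\sum_{i\in I}a_i^\alpha w_i$, which is at most $2E\max_k|\sum_{i\in I}c_{ki}w_i|$. Independent random swaps in $I$ replace $c_{ki}$ by $\varepsilon_ic_{ki}$ and fix the weights. Apply (1).

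(b) Note that $1\{0<S\le1\}c_{k^*i}=a_i^0-a_i^1$.

Suppose first that $|\Delta_iF_0|\le2$. Then $|\Delta_iF_1|\le2$, because $F_1=(F_0-1)_+$. So $\Delta_if=-\chi(\Delta_iF_0)+\chi(\Delta_iF_1)$, and (4) gives the claim.

Otherwise, the larger of $S(\xi)$ and $S(\xi^{(i)})$ exceeds $2$. If the smaller exceeds $1$, the left side of (b) is zero. If not, then $|\Delta_iF_1|>1$ while one of $a_i^1,\tilde a_i^1$ is zero. In that case (4) gives $\rho_i^1\ge1$, and the left side of (b) is at most $3$.

(c) Suppose that $0\le S\le1$ and $c_{k^*i}<0$. Then $S(\xi^{(i)})\ge S+|c_{k^*i}|$, and

$$\Delta_iS_{k_i^*}\le S-S(\xi^{(i)})\le c_{k^*i}.$$

For $\alpha\in[S,S+|c_{k^*i}|)\subset[0,3]$ we therefore have $a_i^\alpha=0$ and $\rho_i^\alpha\ge|c_{k^*i}|$. Writing $N_k=\sum_ic_{ki}^2\,1\{c_{ki}<0\}$, we obtain

$$1\{0\le S\le1\}N_{k^*}\le\int_0^3\sum_i\rho_i^\alpha\,d\alpha .$$

By (a) with $w_i=1$ and (3), the right side has mean at most $C\sqrt{LB}$. Also $EN_k=b_k/2$. Symmetrization, (1) and (3) give $E\max_k|N_k-b_k/2|\le C\sqrt{LB}$. Hence

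$$\tfrac B2\,P(0\le S\le1,\ b_{k^*}=B)\le C\sqrt{LB}.\qquad∎$$

**Corollary 6.** For arbitrary sums $S_k$, any $t\in\mathbb R$ and any $w>0$,

$$P\big(t\le\max_kS_k\le t+w\big)\le C\sqrt{L/B_w},\qquad B_w=\min_k\sum_iE\chi(\Delta_iS_k/w)^2 .$$

*Proof.* We may assume $B_w\ge L$. By continuity, we can multiply each $S_k-t$ by a number in $(0,1/w]$ so that $b_k=B_w$. The event then implies $0\le S\le1$. Apply Lemma 5(c). ∎

Related boundary estimates are known for Gaussian vectors [14], the Boolean cube [16] and bounded summands [17].

## 3. Proof of Theorem 1(a)

We may assume $\kappa<\infty$ and $\Lambda L\le1$. Put $B=1/\Lambda\ge L$, and fix $K=\{S\le0\}$.

**Step 1: smoothing $K$.** Multiplying $S_k$ by a positive constant does not change $K$. The number $b_k$ is a continuous function of this constant and tends to zero with it.

If the value $B$ is attained, choose the constant so that $b_k=B$. Otherwise $b_k<B$ for every choice, and we take the constant so large that $P(0<S_k<1)\le m^{-1}\sqrt{L/B}$. Lemma 5(c) and a union bound give

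$$E|f-1_K|\le P(0<S<1)\le C\sqrt{L/B}. \tag{5}$$

**Step 2: the gradients of $f$ and $Q$ are nearly orthogonal.** We show that

$$E\Big|\sum_i\Delta_if\,\Delta_iQ\Big|\le C\Lambda\sqrt{LB}. \tag{6}$$

Write $\Delta_iQ=\sum_jD_{ij}$, where $D_{ij}=h_{ij}(\xi_i,\xi_j)-h_{ij}(\xi_i',\xi_j)$. For a set $I$, let $D^I$ be $D$ with the entries outside $I\times I^c$ set to zero, and let $y^I=D^I\mathbf 1$. Averaging over all subsets $I$ gives $\Delta_iQ=4\operatorname{avg}_Iy_i^I$. By Lemma 5(b) and the positivity of $\rho_i^\alpha$, it suffices to bound

$$E\max_k|\langle c_k,y^I\rangle|\qquad\text{and}\qquad\sum_{i\in I}E\rho_i^\alpha|y_i^I|$$

for each fixed $I$ and $\alpha\in\{0,1\}$.

The matrix $D^I$ is a difference of two matrices, each distributed as the $I\times I^c$ block of $H$. So $E\|D^I\|^2\le4\Lambda^2$. Given $(\xi_i,\xi_i')_{i\in I}$, its columns are independent and centered, and the $c_{ki}$ with $i\in I$ are fixed. Symmetrization, (1), (3) and Cauchy–Schwarz give

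$$E\max_k|\langle c_k,y^I\rangle|\le C\sqrt L\,E\big[\|D^I\|\max_k|c_k|\big]\le C\Lambda\sqrt{LB}.$$

The weights $|y_i^I|$ are invariant under all swaps in $I$. Also

$$\|\operatorname{diag}(c_k)D^I\|_F\le|c_k|\,\|D^I\|,\qquad\|\operatorname{diag}(c_k)D^I\|\le2\|D^I\|.$$

So Lemma 5(a), the same symmetrization and (1) give

$$\sum_{i\in I}E\rho_i^\alpha|y_i^I|\le C\sqrt L\,E\max_k|\operatorname{diag}(c_k)D^I\varepsilon|\le C\sqrt L\,\Lambda(\sqrt B+\sqrt L).$$

This proves (6).

**Step 3: moment estimates.** We show that

$$E\Big|1-\tfrac14\sum_i(\Delta_iQ)^2\Big|\le C\sqrt\kappa,\qquad\sum_iE|\Delta_iQ|^3\le C\sqrt\kappa. \tag{7}$$

Let $H'=(h_{ij}(\xi_i',\xi_j))$. In a nonzero term of $\operatorname{tr}(H'^\top H')^2$, no row index equals a column index. So this trace has mean $\kappa$. Since $D=H-H'$, the triangle inequality for the Schatten 4-norm gives $E\|D^\top D\|_F^2\le16\kappa$. Considering the diagonals of $DD^\top$ and $D^\top D$, we get

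$$\sum_iE\Big(\sum_jD_{ij}^2\Big)^2\le16\kappa,\qquad\sum_jE\Big(\sum_iD_{ij}^2\Big)^2\le16\kappa. \tag{8}$$

Now write

$$\sum_i(\Delta_iQ)^2=\|D\|_F^2+\sum_i\sum_{j\ne l}D_{ij}D_{il}.$$

The first term has mean $4$. Deleting row $i$ and column $i$ removes its dependence on $(\xi_i,\xi_i')$. By the Efron–Stein inequality and (8), its variance is at most $C\kappa$.

Expand the square of the second term. By degeneracy, the product indexed by $(i,j,l)$ and $(i',j',l')$ has mean zero unless $\{j,l\}=\{j',l'\}$ or $\{i,j,l\}=\{i',j',l'\}$. The products of the first kind sum to $2E\sum_{j\ne l}(D^\top D)_{jl}^2\le32\kappa$. By $2|xy|\le x^2+y^2$, the others contribute at most $C\sum_{i,j,l}ED_{ij}^2D_{il}^2\le C\kappa$. This proves the first bound in (7).

Given $(\xi_i,\xi_i')$, the entries of row $i$ are independent and centered. Hence $E(\Delta_iQ)^4\le3E(\sum_jD_{ij}^2)^2$. The second bound follows from (8), the identity $\sum_iE(\Delta_iQ)^2=4$, and Cauchy–Schwarz.

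**Step 4: Stein's equation.** Let $0<e\le1$, and let $\varphi:\mathbb R\to[0,1]$ be $e^{-1}$-Lipschitz. For $Z\sim N(0,1)$, the equation $\psi'(x)-x\psi(x)=\varphi(x)-E\varphi(Z)$ has a solution with $|\psi|,|\psi'|\le2$ and $|\psi''|\le2/e$ [18, Lemma 2.4].

For bounded $F$, swapping and degeneracy give $E[\Delta_iQ\,\Delta_iF]=2E[F\sum_jH_{ij}]$. Summing over $i$,

$$E[QF]=\tfrac14\sum_iE[\Delta_iQ\,\Delta_iF].$$

Take $F=f\psi(Q)$, so that

$$\Delta_iF=\psi(Q)\Delta_if+f\,\Delta_i\psi(Q)-\Delta_if\,\Delta_i\psi(Q).$$

The last term contributes nothing, because $\Delta_iQ\,\Delta_if\,\Delta_i\psi(Q)$ changes sign under swap $i$. Also $|\Delta_i\psi(Q)-\psi'(Q)\Delta_iQ|\le(\Delta_iQ)^2/e$. So (6) and (7) give

$$\big|E\,f\{\varphi(Q)-E\varphi(Z)\}\big|\le C\Lambda\sqrt{LB}+C\sqrt\kappa/e .$$

Replace $f$ by $1_K$ using (5), and bound $1_{(-\infty,t]}$ above and below by such functions $\varphi$. This gives

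$$\delta_m(Q)\le C\big(\sqrt{L/B}+\Lambda\sqrt{LB}+\sqrt\kappa/e+e\big).$$

Recall that $B=1/\Lambda$, and take $e=\min(1,\kappa^{1/4})$. ∎

## 4. Proof of Theorem 1(b)

The inequality $\Lambda^4\le\kappa$ would only give the condition $\kappa L^4\to0$. To reach $\kappa L^2$, we discretize the sample space and remove the large eigenvalues of the kernel.

Assume $\kappa L^2<1$, and let $N=\lceil(\kappa L^2)^{-3/13}\rceil$. Then $\kappa\le2/N$. Take independent copies $\xi_{i,1},\dots,\xi_{i,N}$ of each $\xi_i$, and independent uniform labels $J_i\in\{1,\dots,N\}$. We may realize $\xi_i$ as $\xi_{i,J_i}$. Given the array $\mathcal A=(\xi_{i,a})$, every $K\in\mathcal K_m$ is an event of the same form in the labels.

Define an $nN\times nN$ matrix and a vector by

$$A^0_{(i,a),(j,b)}=N^{-1}h_{ij}(\xi_{i,a},\xi_{j,b}),\qquad y_{(i,a)}=\sqrt N\,1\{J_i=a\}.$$

Then $Q=\frac12y^\top A^0y$.

Each 4-cycle in $\operatorname{tr}H^4$ has $N^4$ lifts in $\operatorname{tr}(A^0)^4$, each carrying a factor $N^{-4}$. Apart from this factor, a lift has the same mean as the cycle if the four indices are distinct. Otherwise it has at most that mean, by Hölder's inequality. Thus

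$$E\operatorname{tr}(A^0)^4\le\kappa. \tag{9}$$

The variable $v_0=\frac12\|A^0\|_F^2$ has mean $1$. By Efron–Stein, as in Step 3, its variance is at most $\kappa$.

Let $\Pi$ be the projection that subtracts the mean within each block $\{i\}\times\{1,\dots,N\}$, and let $A^1=\Pi A^0\Pi$. The entries in each block of $A^0$ are centered and uncorrelated, with equal variances. Hence $\frac12E\|A^1\|_F^2=(1-1/N)^2$. Given $\mathcal A$, the variable $Q_1=\frac12y^\top A^1y$ is the second Hoeffding projection of $Q$. By orthogonality,

$$E(Q-Q_1)^2=\tfrac12E\|A^0-A^1\|_F^2=1-(1-1/N)^2\le2/N.$$

Put $\lambda=\sqrt{\kappa N}$. Form $A$ from $A^1$ by replacing the eigenvalues of modulus greater than $\lambda$ by zero, and then replacing the diagonal blocks by zero. Then $A=\Pi A\Pi$ and $\|A\|\le2\lambda$. The diagonal blocks of $A^1$ vanish, and compression does not increase Schatten norms. So (9) gives

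$$E\|A^1-A\|_F^2\le\lambda^{-2}E\operatorname{tr}(A^1)^4\le1/N.$$

Given $\mathcal A$, the variable $W=\frac12y^\top Ay$ is a degenerate U-statistic in the labels, with variance $v=\frac12\|A\|_F^2$. The preceding estimates give

$$E(Q-W)^2\le C/N,\qquad E(\sqrt v-1)^2\le C/N.$$

So the event $\mathcal E=\{v\ge1/4\}$ has probability at least $1-C/N$, and $E[(Q-W/\sqrt v)^2;\mathcal E]\le C/N$.

On $\mathcal E$, the kernel matrix of $W/\sqrt v$ is a submatrix of $NA/\sqrt v$, so its norm is at most $4N\lambda$. The conditional values of $\Lambda$ and $\kappa$ for this statistic are therefore at most $4N\lambda$ and $2(4N\lambda)^2$. Apply part (a) conditionally, average over $\mathcal A$, and use (2) with $e=N^{-1/3}$:

$$\delta_m(Q)\le C(N\lambda L)^{1/2}+CN^{-1/3}=CN^{3/4}(\kappa L^2)^{1/4}+CN^{-1/3}\le C(\kappa L^2)^{1/13}.\qquad∎$$

## 5. Proof of Theorem 2

**Lemma 7.** Let $V_i=V_i(\xi_i)$ be centered vectors in a Euclidean space. Let $R\ne0$ be positive semidefinite, with $E\langle V_i,u\rangle^4\le\langle u,Ru\rangle^2$ for all $i$ and $u$. Let

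$$Q_0=\sum_{i<j}w_{ij}\langle V_i,V_j\rangle,\qquad |w_{ij}|\le C/n,\qquad \operatorname{Var}Q_0\ge c\operatorname{tr}R^2.$$

If $1\le\ell^2=o(n)$, $\eta_{\ell^2}(R)\to0$ and $\log m=O(\ell)$, then $\delta_m(Q_0/\sqrt{\operatorname{Var}Q_0})\to0$.

*Proof.* Normalize $\operatorname{tr}R^2=1$, and write $q=\lceil\ell^2\rceil$ and $\eta=\eta_q(R)$. Let $P$ project onto the orthogonal complement of the top $q$ eigenvectors of $R$. Then $\|PR\|^2\le\eta/q$.

Since $\operatorname{Cov}V_i\preceq R$, replacing each $V_i$ by $PV_i$ changes $Q_0$ by $O(\sqrt\eta)$ in $L^2$. We bound $\kappa$ for the new statistic.

For four distinct indices, the mean of the cyclic product of inner products is the trace of a product of four covariance matrices, each at most $PR$. By Hölder's inequality for Schatten norms, its modulus is at most $\operatorname{tr}(PR)^4\le\eta/q$.

There are $O(n^3)$ other cycles. By Hölder's and Minkowski's inequalities, each has mean at most

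$$\max_{i\ne j}E\langle V_i,PV_j\rangle^4\le\max_jE\langle V_j,PRV_j\rangle^2\le(\operatorname{tr}R^2)^2=1.$$

Thus $\kappa L^2\le C(\eta+\ell^2/n)\to0$. Apply Theorem 1(b) and (2). ∎

Lemma 7 with $R=\sqrt{C_0}\,\Omega$ gives 1 ⇒ 2, and 2 ⇒ 3 is immediate. We prove 3 ⇒ 1.

Normalize $\operatorname{tr}\Omega^2=1$ and put $\eta=\eta_{\ell^2}(\Omega)$. Now let $P$ project onto the top $\lceil\ell^2\rceil$ eigenvectors of $\Omega$. Then $\mu=\operatorname{tr}P\Omega\le2\ell$. For $Y=n^{-1/2}\sum_iPX_i$,

$$|Y|^2-\mu=R_1+R_2,\qquad R_1=\frac2n\sum_{i<j}\langle PX_i,PX_j\rangle,\qquad R_2=\frac1n\sum_i(|PX_i|^2-\mu).$$

Minkowski's inequality gives $ER_2^2\le C_0\mu^2/n\to0$. As in Lemma 7, $E\langle PX_1,PX_2\rangle^4\le C$, so two applications of Burkholder's inequality give $ER_1^4\le C$. Direct calculation gives

$$E[R_1Q]=\eta\sqrt{2(n-1)/n}\ge\eta .$$

Fix $A\ge1$ and let $m=\lceil \exp(A\ell)\rceil$. Draw independent $u_1,\dots,u_m\sim N(0,P)$. Given the data, $\max_k\langle u_k,Y\rangle^2$ has the law of $|Y|^2Z_m$, where $Z_m$ is the maximum of $m$ independent $\chi_1^2$ variables.

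We have $EZ_m\ge c\log m$. The hazard rate of $\chi_1^2$ is at least $1/2$, so $Z_m$ is a 2-Lipschitz function of a maximum of $m$ independent standard exponentials. Hence $\operatorname{Var}Z_m\le C$. By averaging, we can fix the $u_k$ so that

$$R^*=\frac{\max_k\langle u_k,Y\rangle^2}{EZ_m}-\mu\qquad\text{satisfies}\qquad E|R^*-R_1|\le C/A+o(1).$$

Let $\chi_b$ denote clipping to $[-b,b]$, with $b$ fixed. Statement 3 and Hoeffding's covariance identity give $\operatorname{Cov}(\chi_b(R^*),\chi_{b'}(Q))\to0$ for every fixed $b'$. Since $EQ^2=1$, it follows that $E[\chi_b(R^*)Q]\to0$. Moreover,

$$\|\chi_b(R^*)-\chi_b(R_1)\|_{L^2}^2\le2b\,E|R^*-R_1|,\qquad\|R_1-\chi_b(R_1)\|_{L^2}\le C/b.$$

Therefore $\limsup\eta\le C\sqrt{b/A}+C/b$. Let $A\to\infty$ and then $b\to\infty$. ∎

## 6. Proof of Theorem 3

Write $\ell=\log p$.

**Step 1: the leading part of $T$.** Let $V_{s,a}=X_{s,a}X_{s,a}^\top-\Sigma_s$, with covariance operator $\Omega_s$. Define

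$$Q_0=\operatorname{avg}\langle V_{1,a},V_{1,b}\rangle+\operatorname{avg}\langle V_{2,a},V_{2,b}\rangle-2\operatorname{avg}\langle V_{1,a},V_{2,b}\rangle,$$

again averaging over distinct observations. We check the hypotheses of Lemma 7 for $nQ_0$, whose weights are $O(1/n)$.

By (A2), the moment hypothesis holds with $R=\sqrt{C_0}\,\Sigma\otimes\Sigma$, where $\Sigma=\Sigma_1+\Sigma_2$. Also $\operatorname{tr}R^2\asymp\tau^2$.

For the variance hypothesis, Cauchy–Schwarz and (A1) give

$$\|\Omega_s\|_F\operatorname{tr}\Sigma_s^2\ge\operatorname{tr}\{\Omega_s(\Sigma_s\otimes\Sigma_s)\}=E(X_s^\top\Sigma_sX_s)^2-\operatorname{tr}\Sigma_s^4\ge(1-o(1))(\operatorname{tr}\Sigma_s^2)^2.$$

Distinct pairs in $Q_0$ are uncorrelated, so $\operatorname{Var}(nQ_0)\ge c\sum_s\|\Omega_s\|_F^2\ge c\tau^2$.

For the spectral hypothesis, let $q=\lceil\ell\rceil$. The Euclidean norm of the $q$ largest singular values is a matrix norm, so (A1) gives $\eta:=\eta_q(\Sigma)\to0$. Let $\pi_a=\lambda_a(\Sigma)^2/\operatorname{tr}\Sigma^2$. The normalized squared eigenvalues of $R$ are the products $\pi_a\pi_b$. Those with $\min(a,b)\le q$ total at most $2\eta$, and every other one is at most $(\eta/q)^2$. Hence

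$$\eta_{\ell^2}(R)\le2\eta+\eta^2\to0 .$$

Lemma 7 now gives $\delta_m(Q_0/\sqrt{\operatorname{Var}Q_0})\to0$ for $m=p(p+1)$.

**Step 2: the remainder of $T$.** Write

$$U_{s,ab}=\Sigma_s+\tfrac12(V_{s,a}+V_{s,b})-E_{s,ab},\qquad E_{s,ab}=\tfrac12(X_{s,a}X_{s,b}^\top+X_{s,b}X_{s,a}^\top).$$

Then $T-\|\Gamma\|_F^2-Q_0$ is a fixed linear combination of averages of the following kernels.

| Kernel | Order | Bound on the second moment |
|---|---|---|
| $\langle\Gamma,V_{s,a}\rangle$ | 1 | $C\operatorname{tr}(\Gamma\Sigma_s\Gamma\Sigma_s)=o(\tau^2/n)$ |
| $\langle\Gamma,E_{s,ab}\rangle$ | 2 | $\operatorname{tr}(\Gamma\Sigma_s\Gamma\Sigma_s)=o(\tau^2/n)$ |
| $\langle V_{s,a},E_{s',cd}\rangle$ | 3 | $E(X_s^\top\Sigma_{s'}X_s)^2\le C\tau^2$ |
| $\langle E_{s,ab},E_{s',cd}\rangle$ | 4 | $(\operatorname{tr}\Sigma_s\Sigma_{s'})^2\le\tau^2$ |

These bounds use (A2), $\|\Sigma_s\|^2=o(\tau)$ and $\|\Gamma\|_F^2=O(\tau/n)$. Each kernel is centered in each argument. So an average of order $j$ has variance $O(n^{-j})$ times the second moment of its kernel.

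The remainder is therefore $o(\tau/n)$ in $L^2$. Thus $s_n^2\sim\operatorname{Var}Q_0$, and by (2),

$$\delta_m\big((T-\|\Gamma\|_F^2)/s_n\big)\to0. \tag{10}$$

**Step 3: removing the studentization.** Let $\tilde\sigma_{s,ij}$ be the empirical mean of the product of coordinates $i$ and $j$, without empirical centering. Put

$$M_0=\max_{i\le j}\frac{|\tilde\sigma_{1,ij}-\tilde\sigma_{2,ij}|}{(\theta_{1,ij}/n_1+\theta_{2,ij}/n_2)^{1/2}}.$$

This is a maximum of $m$ sums $S_k$, each of variance one.

By (A2) with $B=e_ie_i^\top$, the standardized coordinates have bounded eighth moments. Let $d_j$ be the largest difference between the empirical and true means of a monomial of degree at most $j$ in these coordinates. We claim that

$$d_2=O_P(\sqrt{\ell/n}),\qquad d_4=o_P(1/\ell). \tag{11}$$

In the sub-Gaussian case we use [19, Theorem 3.1]. For $\beta\le1$, an average of $n$ independent centered variables with bounded $\psi_\beta$ norms exceeds $C(\sqrt{x/n}+x^{1/\beta}/n)$ in modulus with probability at most $2\exp(-x)$. Take $\beta=1$ for $d_2$ and $\beta=1/2$ for $d_4$. A union bound and $\ell^3=o(n)$ give (11).

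In the polynomial case, choose $\beta<1/4$ larger than both $1/8$ and $(1+\gamma)/r$. With probability tending to one, all observed standardized coordinates are at most $n^\beta$ in modulus. By the eighth-moment bound, truncating there changes each monomial's mean by $O(n^{-1/2})$. Bernstein's inequality gives $d_j=O_P(\sqrt{\ell/n}+\ell n^{j\beta-1})$. Since $\ell=O(\log n)$, this proves (11).

After standardization, $\hat\theta_{s,ij}$ is a fixed polynomial in these empirical means. So (11) and (A3) give

$$\max_{s,i,j}|\hat\theta_{s,ij}/\theta_{s,ij}-1|=o_P(1/\ell).$$

Empirical centering changes the standardized numerators by $O_P(\ell/\sqrt n)$. Also $M_0=O_P(\sqrt\ell)$, by (11) and the hypothesis on $\Gamma$. Therefore

$$\sqrt M-M_0=o_P(\ell^{-1/2}). \tag{12}$$

**Step 4: conclusion.** The sums in $M_0$ satisfy $\sum_iE(\Delta_iS_k)^2=2$ and $\sum_iE(\Delta_iS_k)^4\le C/n$. Since $\chi(x)^2\ge x^2-x^4$, we have $B_w\ge w^{-2}$ for $w\ge Cn^{-1/2}$. Corollary 6 gives

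$$\sup_tP(t\le M_0\le t+w)\le C\sqrt\ell\,(w+n^{-1/2}).$$

By (12), the events $\{\sqrt M\le t\}$ and $\{M_0\le t\}$ differ with probability $o(1)$, uniformly in $t$. The second event lies in $\mathcal K_m$, so (10) proves the independence claim.

The same estimates give $\sup_xP(M=x)\to0$. Under the null, the two p-values therefore converge jointly to independent uniform variables. This gives the $\chi_4^2$ limit.

Finally, under the hypotheses of [2], the estimator $\hat\sigma_0$ used in [1] satisfies $\hat\sigma_0/\sigma_0\to1$ in probability and $T/\sigma_0\Rightarrow N(0,1)$, for a deterministic $\sigma_0$. Comparison with (10) forces $\sigma_0/s_n\to1$. Under the hypotheses of [3], the Gumbel approximation is uniform by Pólya's theorem. So the test of [1] is covered. ∎

## 7. Proof of Proposition 4

**The model.** Let $d=\lceil A\log p\rceil$. For large $p$ there are unit vectors $u_1,\dots,u_p\in\mathbb R^d$, with inner products $r_{ij}$, such that:

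1. $|r_{ij}|\le1/10$ for $i\ne j$;
2. $\|\frac dp\sum_iu_iu_i^\top-I\|\le p^{-1/4}$;
3. the average of $\exp\{2\log p\,(r_{ik}^2+r_{jl}^2+r_{il}^2+r_{jk}^2)\}$ over distinct $i,j,k,l$ is at most $4$.

To see this, draw the $u_i$ independently and uniformly from $\{\pm d^{-1/2}\}^d$. Property 1 fails with probability at most $p^2\exp(-d/200)\to0$. The matrix in property 2 has mean squared Frobenius norm $d(d-1)/p$. By Hölder's inequality and sub-Gaussianity, the average in property 3 has mean at most

$$E\exp(8r_{12}^2\log p)\le(1-16/A)^{-1/2}<2.$$

By Markov's inequality, all three properties hold together with positive probability.

Let $U$ have rows $u_i^\top$. Take both samples from $N(0,UU^\top)$, with $n_1=n_2=\nu$. Property 2 gives the stated spectrum.

Let $G$ be a symmetric $d\times d$ matrix with independent centered Gaussian entries, of variance $1$ above the diagonal and $2$ on it. For fixed $p$ and $\nu\to\infty$, the multivariate central limit theorem gives

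$$(\nu T/2,\ M)\Rightarrow(T^*-ET^*,\ M^*),$$

where

$$T^*=\|UGU^\top\|_F^2,\qquad M^*=\max_{i\le j}Z_{ij}^2,\qquad Z_{ij}=\frac{u_i^\top Gu_j}{\sqrt{1+r_{ij}^2}}\sim N(0,1).$$

The limit has continuous marginals, so the distribution functions converge uniformly. Letting $\nu$ grow fast enough with $p$, it suffices to show that $T^*$ and $M^*$ are not asymptotically independent.

**$M^*$ has positive mass in a bounded window.** Choose $t$ so that $\pi=P(Z_{12}^2>t^2)=\binom p2^{-1}$. Then $t^2\le4\log p$ and $t^2\sim4\log p$.

For standard normal variables with correlation $|\rho|\le1/2$, bounding the joint density on each quadrant gives

$$P(|Z|>t,\ |Z'|>t)\le Ct^{-2}\exp\{-t^2/(1+|\rho|)\}\le C\pi^2\exp(t^2|\rho|).$$

The correlation of $Z_{ij}$ and $Z_{kl}$ has modulus at most $|r_{ik}r_{jl}|+|r_{il}r_{jk}|$. For pairs sharing one index this is at most $0.11$. Disjoint pairs are controlled by property 3.

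So the number of pairs $i<j$ with $Z_{ij}^2>t^2$ has mean $1$ and second moment at most $1+C\pi^2(p^{3.44}+p^4)\le C$. Hence $P(M^*>t^2)\ge2c$ for some $c>0$. A union bound gives $P(M^*>t^2+x)\le C\exp(-x/2)$. For a large constant $x$, therefore,

$$P(t^2<M^*\le t^2+x)\ge c. \tag{13}$$

**Dependence through the radius.** Put $D=d(d+1)/2$ and

$$\zeta=\sqrt{D/2}\,\log\{\|G\|_F^2/(2D)\}.$$

Since $\|G\|_F^2/2\sim\chi_D^2$, we have $\zeta\Rightarrow N(0,1)$. By property 2, an increasing function of $T^*$ equals $\zeta+o(1)$. By homogeneity,

$$\sqrt{D/2}\,\log(M^*/t^2)=\zeta+\zeta',$$

where $\zeta'$ is a function of $G/\|G\|_F$ and so is independent of $\zeta$. Since $\sqrt D\asymp t^2$, (13) gives $P(0\le\zeta+\zeta'\le x_0)\ge c$ for a constant $x_0$.

Suppose that $T^*$ and $M^*$ were asymptotically independent. Then, for every fixed unit interval $J$,

$$P(\zeta'\in[0,x_0]-J)\ge P(0\le\zeta+\zeta'\le x_0\mid\zeta\in J)\ge c-o(1).$$

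Choose more than $1/c$ intervals $J$ for which the sets $[0,x_0]-J$ are disjoint. Their total probability would exceed one, a contradiction. ∎

## References

1. X. Yu, D. Li, L. Xue. Fisher's combined probability test for high-dimensional covariance matrices. arXiv:2006.00426 (the version quoted here); *JASA* (2024), 511–524.
2. J. Li, S. X. Chen. Two sample tests for high-dimensional covariance matrices. *Ann. Statist.* 40 (2012).
3. T. Cai, W. Liu, Y. Xia. Two-sample covariance matrix testing and support recovery in high-dimensional and sparse settings. *JASA* 108 (2013).
4. L. Feng, T. Jiang, X. Li, B. Liu. Asymptotic independence of the sum and maximum of dependent random variables with applications to high-dimensional tests. *Statist. Sinica* 34 (2024).
5. Y. He, G. Xu, C. Wu, W. Pan. Asymptotically independent U-statistics in high-dimensional testing. *Ann. Statist.* 49 (2021).
6. D. Chen, D. Liang, L. Feng. Asymptotic independence of the quadratic form and maximum of independent random variables with applications to high-dimensional tests. arXiv:2204.08628.
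7. J. Heiny, C. Kleemann. Asymptotic independence of point process and Frobenius norm of a large sample covariance matrix. arXiv:2302.13914.
8. H. Shi. A note on the finite-exceedance dependence principle for sum–maximum asymptotic independence. arXiv:2611.03351.
9. P. Hall. Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* 14 (1984).
10. Z. Bai, J. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.
11. D. Kane. The average sensitivity of an intersection of half spaces. *Res. Math. Sci.* 1 (2014).
12. C. Döbler, G. Peccati. Quantitative de Jong theorems in any dimension. *Electron. J. Probab.* 22 (2017).
13. L. Pimentel. Integration by parts and the KPZ two-point function. *Ann. Probab.* 50 (2022).
14. F. Nazarov. On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. *Lecture Notes in Math.* 1807 (2003).
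15. A. De, S. Nadimpalli, R. Servedio. Gaussian approximation of convex sets by intersections of halfspaces. *FOCS* (2024).
16. R. O'Donnell, R. Servedio, L.-Y. Tan. Fooling polytopes. *J. ACM* 69 (2022).
17. V. Chernozhukov, D. Chetverikov, K. Kato, Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
18. L. Chen, L. Goldstein, Q.-M. Shao. *Normal Approximation by Stein's Method*. Springer, 2011.
19. A. Kuchibhotla, A. Chakrabortty. Moving beyond sub-Gaussianity in high-dimensional statistics. *Inf. Inference* 11 (2022).
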